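\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{theoremL}{Theorem}
\renewcommand{\thetheoremL}{\Alph{theoremL}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Brownian approximation of random multiplicative functions]{Optimal Brownian approximation for a random multiplicative function at polynomial values}
\author{Claude}
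\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a Rademacher or Steinhaus random multiplicative function, and let $P\in\mathbb Z[x]$ have at least two distinct roots. Shala showed that the large fluctuations of $\sum_{n\le N}f(P(n))$ have order $\sqrt{N\log\log N}$. We couple the whole sequence of partial sums with a Brownian motion, with almost sure error
\[
 O\Big(\sqrt N\exp\big(-c\sqrt{\log N\log\log N}\big)\Big),
\]
and deduce a necessary and sufficient integral test for the large fluctuations.

We also find the best possible error. Up to powers of $\log N$, and down to the level $\sqrt N\exp(-(\log N)^{1-\varepsilon})$, it is given for every $P$ by an explicit quantity that measures the smooth values of $P$. In particular, for Steinhaus $f$ and $P(x)=x(x+1)$, no coupling saves a power of $N$.
\end{abstract}

\maketitle

\section{Introduction}

Random multiplicative functions go back to Wintner \cite{Wintner}, who proposed them as a model for the M\"obius function.

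\begin{definition}
Let $f(p)$, for $p$ prime, be independent random variables. In the \emph{Steinhaus} model they are uniform on the unit circle, and $f$ is completely multiplicative. In the \emph{Rademacher} model they are uniform on $\{-1,1\}$, and $f$ is multiplicative and vanishes off the square-free integers.
\end{definition}

The full sum $\sum_{n\le N}f(n)$ behaves quite differently from a random walk \cite{HarperLow,HarperLarge}. Along the values of a polynomial, Chowla's conjecture suggests much closer agreement. Throughout, $P\in\mathbb Z[x]$ has degree $d$, has at least two distinct complex roots, and is positive on $\mathbb N$. We put
\[
 S(N)=\sum_{n\le N}f(P(n)).
\]
The central limit theorem for $S(N)$ is due to Klurman, Shkredov, and Xu \cite{KSX} in the Steinhaus case. In the Rademacher case it was proved by Chinis and Shala \cite{CS} for quadratic and split polynomials, and by de la Bret\`eche, Wang, and Xu \cite{BWX} and Pylaiev \cite{Pylaiev} for polynomials with a positive proportion of square-free values. Extending lower bounds from \cite{KSX,CS}, Shala \cite{Shala} proved that almost surely
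\begin{equation}\label{eq:shala}
 0<\limsup_{N\to\infty}\frac{|S(N)|}{\sqrt{N\log\log N}}<\infty,
\end{equation}
again assuming a positive proportion of square-free values in the Rademacher case.

We strengthen \eqref{eq:shala} by showing that the whole path of $S$ follows a Brownian motion, and we determine how closely it can do so. For independent signs, the theorem of Koml\'os, Major, and Tusn\'ady \cite{KMT} gives an error $O(\log N)$. For $S$, the answer depends on the smooth values of $P$.

\subsection{Brownian approximation}
In the Steinhaus case let $\K=\mathbb C$ and $\cN=\mathbb N$. In the Rademacher case let $\K=\mathbb R$, and let $\cN$ be the set of $n$ with $P(n)$ square-free. Intervals are intervals of positive integers. Write $\nu(I)=|I\cap\cN|$ and $\nu(N)=\nu([1,N])$. A \emph{coupling} is a probability space carrying a copy of $f$ and a $\K$-valued Brownian motion $B$, normalized by $\E|B(t)|^2=t$.

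For a finite non-empty set of primes $\cP$, let $\psi(I,\cP)$ count the $n\in I\cap\cN$ for which all prime factors of $P(n)$ lie in $\cP$. Define $\Delta(N)\ge0$ by
\begin{equation}\label{eq:Delta}
 \Delta(N)^2=\max_{\cP,\,(I_j)}\ \min\bigg\{\min_j\psi(I_j,\cP),\ \frac1{|\cP|}\sum_j\frac{\psi(I_j,\cP)^2}{\nu(I_j)}\bigg\}.
\end{equation}
Here $(I_j)$ runs over the non-empty families of disjoint subintervals of $[1,N]$ that meet $\cN$, and $\Delta(N)=0$ if there are none. The function $\Delta$ is non-decreasing. Taking a single interval gives
\begin{equation}\label{eq:single}
 \Delta(N)\ge\frac{\psi([1,N],\cP)}{\sqrt{N|\cP|}}.
\end{equation}
The other families in \eqref{eq:Delta} allow for the possibility that smooth values cluster.

\begin{theoremL}\label{thm:A}
Let $f$ be a Rademacher or Steinhaus random multiplicative function. Fix $0<\beta<1$ and put $E(N)=\sqrt N\exp(-(\log N)^\beta)$.
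\begin{itemize}
\item[(i)] There are a constant $C=C(\beta)$ and a coupling in which almost surely
\[
 S(N)-B(\nu(N))\ll\big(\Delta(N)+E(N)\big)(\log N)^C.
\]
\item[(ii)] In every coupling, almost surely, for all large $N$ with $\Delta(N)\ge E(N)$ we have
\[
 \max_{n\le N}|S(n)-B(\nu(n))|\gg\Delta(N)(\log N)^{-6}.
\]
\end{itemize}
\end{theoremL}

No assumption on the square-free values of $P$ is needed here, or in the next result, which estimates $\Delta$. Write $\cL=\sqrt{\log N\log\log N}$.

\begin{theoremL}\label{thm:B}
Let $c=1$ in the Steinhaus case and $c=1/\sqrt2$ in the Rademacher case. Then $\Delta(N)\le\sqrt Ne^{-(c+o(1))\cL}$, and there is a coupling in which almost surely
\begin{equation}\label{eq:asip}
 |S(N)-B(\nu(N))|\le\sqrt N\exp\Big(-(c+o(1))\sqrt{\log N\log\log N}\Big).
\end{equation}
On the other hand, if $f$ is Steinhaus and $P(x)=x(x+1)$, then in every coupling almost surely
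\[
 \max_{n\le N}|S(n)-B(n)|\ge N^{1/2-o(1)}.
\]
\end{theoremL}

\begin{remark}
For separable $P$, the usual heuristic (see \cite{Martin} for bounded $u$) predicts that $P(n)$ is $N^{1/u}$-smooth for a proportion $u^{-(d+o(1))u}$ of the $n\le N$. Suppose this many such $n$ lie in $\cN$ when $N^{1/u}=e^{\sqrt d\,\cL}$. Then \eqref{eq:single} gives $\Delta(N)\ge\sqrt Ne^{-(\sqrt d+o(1))\cL}$. In that case $E(N)$ is irrelevant for $\beta>1/2$, and \eqref{eq:asip} is optimal apart from the value of $c$. We do not prove this lower bound for smooth values, and none of our theorems depends on it.
\end{remark}

\subsection{Large fluctuations}
The approximation \eqref{eq:asip} replaces \eqref{eq:shala} by an exact criterion.

\begin{theoremL}\label{thm:C}
Let $k=2$ in the Steinhaus case. In the Rademacher case let $k=1$, and assume that $\nu(N)\gg N$. Let $\varphi$ be a non-decreasing function tending to infinity. Then the probability that
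\[
 |S(N)|>\sqrt{\nu(N)/k}\;\varphi(\nu(N))\quad\text{for infinitely many }N
\]
is $0$ if $\int^\infty\varphi(t)^ke^{-\varphi(t)^2/2}\,\frac{dt}t$ converges, and is $1$ if it diverges.
\end{theoremL}

For example, in the Steinhaus case
\[
 |S(N)|^2>N(\log\log N+a\log\log\log N)
\]
almost surely holds infinitely often if $a\le2$, and finitely often if $a>2$. In the Rademacher case, the threshold for $S(N)^2>\nu(N)(2\log\log N+a\log\log\log N)$ is $a=3$. Other almost sure laws for Brownian motion, such as Chung's law for the small values of $\max_{s\le t}|B(s)|$, pass to $S$ through \eqref{eq:asip} in the same way.

\section{Overview of the proofs}

\subsection{Almost sure lower bound}
Suppose that a proportion $\rho$ of the values $P(n)$, evenly spread over $n\le N$, are composed of $K$ given primes. Cut $[1,N]$ into $J$ equal intervals. The normalized sums over these intervals form a vector in $\K^J$. The smooth values contribute a component of length about $\sqrt{\rho J}$, which is determined by only $K$ of the $f(p)$. A standard Gaussian vector has no component much larger than $\sqrt K$ in any of the directions that can arise in this way. So the two vectors cannot be matched once $J$ is much larger than $K/\rho$. At that point the smooth part of each interval sum has size $\rho\sqrt{N/K}$, which is the right-hand side of \eqref{eq:single}.

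\subsection{Almost sure upper bound}
As in \cite{Shala}, we bound a Kantorovich--Wasserstein distance. Ours is taken with respect to a weighted supremum norm on the whole path, so a uniform bound yields the coupling directly. We remove the primes in stages, each time replacing $f(P(n))$ by an independent Gaussian whenever $P(n)$ is divisible by a removed prime. The primes are chosen so that none has too much influence on the remaining terms. This avoids any need to understand smooth values in short intervals or progressions.

Within a stage we use a dyadic tree, in the spirit of \cite{KMT}, and Stein's method with one prime resampled. Such resampling was used for random multiplicative functions by Chatterjee and Soundararajan \cite{ChS}, and Stein's method was applied to strong approximation by Chatterjee \cite{Chatterjee}. We expand to all orders in Hermite polynomials, following Bonis \cite{Bonis} and Fang and Koike \cite{FK}. Two further ideas give the sharp rate. First, the Gaussians from earlier stages are used to smooth the test function. Second, in each term of the expansion we keep on the test function only the derivative belonging to the finest cell of the tree.

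\subsection{Arithmetic input}
We need few multiplicative relations among the values of $P$. Wang and Xu \cite{WX} and Pylaiev \cite{Pylaiev} proved this for relations of any fixed length. We use their ingredients: a matrix of common divisors, a count of roots of congruences, and the Bombieri--Pila bound. After discarding a sparse set of $n$, a random ordering of the variables gives a power saving in every variable. The result holds for relations as long as any power of the logarithm, and for variables of unrelated sizes.

\section{Auxiliary Results}

Fix $\beta$ and put $\gamma=(1+\beta)/2$. Implied constants may depend on $P$ and $\beta$. We regard $\K$ as a real Euclidean space, and write $|\cdot|$ for the Euclidean norm of a vector or tensor. Put $\xi_n=f(P(n))$. Fix $n_0$ such that $P$ is increasing and greater than $1$ on $[n_0,\infty)$.

\subsection{Number theory results}
Let $r\le d-1$ be the largest multiplicity of a root of $P$. Choose a separable $R\in\mathbb Z[x]$ with $R\mid P$ and $P\mid R^r$ in $\mathbb Z[x]$; then $\deg R\ge2$. By Nagell's theorem \cite{Nagell}, $R$ has a bounded number of roots modulo any prime power, and hence at most $C_0^{\omega(b)}$ roots modulo $b$. If $p^v\mid P(n)$ then $p^{\lceil v/r\rceil}\mid R(n)$, so
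\begin{equation}\label{eq:div}
 \#\{n\in I:b\mid P(n)\}\le C_0^{\omega(b)}\big(|I|b^{-1/r}+1\big).
\end{equation}
We first need a version of Hmyrova's bound \cite{Hmyrova} for arbitrary sets of primes.

\begin{lemma}\label{lem:smooth}
Fix $0<\varepsilon<1/4$, and let $I$ be an interval of large length $H$. If $(\log H)^\varepsilon\le u\le(\log H)^{1-\varepsilon}$ and $|\cP|\le H^{1/u}$, then $\psi(I,\cP)\le Hu^{-(1-3\varepsilon)u}$.
\end{lemma}

\begin{proof}
Put $y=H^{1/u}$. Discard the $O(H^{1/2})$ integers with $|R(n)|\le H$, and the $O(yH^{1-\varepsilon})$ integers for which $R(n)$ has a prime factor $p\in\cP$ with $p>H^\varepsilon$. Both sets are negligible. For every other $n$ being counted, $R(n)$ has a divisor $b\in(H^{1-\varepsilon},H]$ composed of primes in $\cP$. Let $\eta=(1-\varepsilon)\log u/\log y=o(1)$. By Rankin's trick, the number of these $n$ is at most
\[
 2H\sum_b\frac{C_0^{\omega(b)}}b\Big(\frac b{H^{1-\varepsilon}}\Big)^\eta
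 \le2Hu^{-(1-\varepsilon)^2u}\exp\Big(O\Big(\sum_{p\in\cP}p^{\eta-1}\Big)\Big).
\]
The last sum is at most $y^\eta(1+\sum_{p\le y}1/p)\ll u^{1-\varepsilon}\log\log H=o(u)$.
\end{proof}

Call $n\in\cN$ \emph{regular} if $n\ge n_0$ and
\begin{equation}\label{eq:regular}
 \Omega(P(n))\le(\log n)^\gamma,\qquad \gcd(P(n),P(n'))\le P(n)n^{-1/10}\quad\text{for all }n_0\le n'<n.
\end{equation}

\begin{lemma}\label{lem:regular}
For some $c_0>0$, the number of irregular $n\in\cN$ up to $N$ is $O(N\exp(-c_0(\log N)^\gamma))$.
\end{lemma}

\begin{proof}
We may assume that $N$ is large and $n>\sqrt N$. Suppose the first condition fails. The product $b$ of the smallest $\lfloor\Omega(R(n))/(d+1)\rfloor$ prime factors of $R(n)$, taken with multiplicity, satisfies $b\le N$ and $\Omega(b)\ge w$, where $w\gg(\log N)^\gamma$. The number of such $n$ is therefore at most
\[
 2N(3/2)^{-w}\sum_{b\le N}\frac{C_0^{\omega(b)}(3/2)^{\Omega(b)}}b\ll N(3/2)^{-w}(\log N)^{O(1)}.
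\]

If the second condition fails, then $aP(n)=bP(n')$ with $1\le a<b\le N^{1/10}$. The curve $aP(x)=bP(y)$ contains no line. Indeed, a line would have the form $y=\alpha x+\alpha'$ with $\alpha\ne0$, and this map would permute the roots of $P$. Since there are at least two roots, $|\alpha|=1$, and comparing leading coefficients gives $a=b$. By Bombieri and Pila \cite{BP}, an absolutely irreducible curve of degree between $2$ and $d$ has $O_{d,\varepsilon}(N^{1/2+\varepsilon})$ integer points in $[1,N]^2$. Summing over the components and over $a,b$ gives $O(N^{3/4})$ values of $n$.
\end{proof}

Call $(n_1,\dots,n_k)$ \emph{linked} if there is a symmetric matrix of positive integers $(G_{ij})$ with $P(n_i)=\prod_jG_{ij}$ for all $i$, and with $G_{ij}=1$ whenever $n_i=n_j$. Put
\[
 \delta=\frac1{1800d^2},\qquad\lambda_n=n^{1/2-\delta}.
\]

\begin{prop}\label{prop:paucity}
Fix $A>0$. If $X$ is large and $1\le k\le(\log X)^A$, then
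\[
 \sum\frac1{\lambda_{n_1}\cdots\lambda_{n_k}}\le4^{-k},
\]
where the sum is over all linked $k$-tuples of regular integers $n_i\ge X$.
\end{prop}

\begin{proof}
Fix such a tuple and its matrix. Put $w_{ij}=\log G_{ij}/\log n_i$ and $d_i=\sum_jw_{ij}$. Then $d_i=d+o(1)$ as $X\to\infty$, so $r+\frac12\le d_i\le d+1$. Call $i$ \emph{light} if $w_{ij}\le d_i-\frac1{10}$ for all $j$. If this fails for some $j$, then $n_j>n_i$ by \eqref{eq:regular}. Hence an index $i$ that is not light satisfies $\prod_{j:n_j<n_i}G_{ij}\le n_i^{1/10}\le P(n_i)^{1/4}$. Since
\[
 \prod_i\prod_{j:n_j<n_i}G_{ij}=\prod_iP(n_i)^{1/2},
\]
the light indices carry at least a quarter of $\sum_i\log P(n_i)$, and so at least a fifth of $\sum_i\log n_i$.

Choose an ordering $\prec$ of the indices uniformly at random. Put $t_i=\sum_{j\prec i}w_{ij}$ and $c_i=(1-t_i/r)_+$. Reversing the ordering replaces $t_i$ by $d_i-t_i$. For $0\le t\le d_i$ we have
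\[
 \Big(1-\frac tr\Big)_++\Big(1-\frac{d_i-t}r\Big)_+\le1-\frac{\min(t,d_i-t,1/2)}r\le1-\frac{t(d_i-t)}{rd_i^2}.
\]
Thus $\E c_i\le\frac12$ for all $i$. If $i$ is light, then
\[
 \E\,t_i(d_i-t_i)=\frac16\sum_jw_{ij}(d_i-w_{ij})\ge\frac{d_i}{60},
\]
so $\E c_i\le\frac12-\frac1{120d^2}$. Some ordering therefore satisfies $\prod_in_i^{c_i}\le\prod_in_i^{1/2-3\delta}$. With $b_i=\prod_{j\prec i}G_{ij}$, this says that
\[
 \prod_i\lambda_{n_i}^{-1}\le\prod_i\frac{n_i^{-2\delta}}{\max(1,n_ib_i^{-1/r})}.
\]

For each of the $k!$ orderings, we sum the right-hand side by choosing in turn each $n_i$ and its row of the matrix. The earlier rows determine $b_i$, which must divide $P(n_i)$. Given $n_i$, there are at most $k^{\Omega(P(n_i))}$ choices for its row. By \eqref{eq:div} and \eqref{eq:regular}, each step contributes a factor of at most
\[
 \sum_{N=2^j\lceil X\rceil,\ j\ge0}2N^{-2\delta}(C_0k)^{(\log2N)^\gamma}\le X^{-\delta}.
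\]
The total is at most $k!X^{-\delta k}\le4^{-k}$.
\end{proof}

\subsection{Probability results}
We use two classical inequalities. The first is hypercontractivity \cite{Bonami,Nelson,Weissler}. If $T$ is a polynomial of degree at most $k$ in the real coordinates of independent Rademacher, Steinhaus or Gaussian variables, then $\|T\|_q\le q^{k/2}\|T\|_2$ for $q\ge2$, where $\|T\|_q=(\E|T|^q)^{1/q}$. By Minkowski's inequality, the same holds for $T$ with values in a Euclidean space.

The second is the Rademacher--Menshov inequality. For orthonormal variables $Z_1,\dots,Z_m$,
\begin{equation}\label{eq:RM}
 \E\max_{j\le m}|Z_1+\dots+Z_j|^2\ll m(\log2m)^2.
\end{equation}
It applies to the $\xi_n$ with $n\in\cN$ and $n\ge n_0$.

The next result gives high moment bounds for linear and quadratic forms in the $\xi_n$, provided that no variable has too much influence.

\begin{prop}\label{prop:moments}
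Fix $A>0$. Let $X$ be large and let $2\le q\le(\log X)^A$ be an integer. Let $n,n'$ run over a finite set of regular integers that are at least $X$, and let $\cH$ be a Euclidean space.
\begin{itemize}
\item[(a)] Let $T=\sum_nT_n(\xi_n)$, where $T_n:\K\to\cH$ is real-linear of norm at most $\alpha_n$. If $\sum_n\alpha_n^2\le V$ and $\max_n\lambda_n^2\alpha_n^2\le V$, then $\|T\|_{2q}\ll q\sqrt V$.
\item[(b)] Let $T=\sum_{n,n'}T_{nn'}(\xi_n,\xi_{n'})$, where $T_{nn'}:\K^2\to\cH$ is real-bilinear of norm at most $\alpha_{nn'}$. Only the terms $n=n'$ contribute to $\E T$. If each of
\[
 \sum_{n,n'}\alpha_{nn'}^2,\quad\max_n\lambda_n^2\sum_{n'}\alpha_{nn'}^2,\quad\max_{n'}\lambda_{n'}^2\sum_n\alpha_{nn'}^2,\quad\max_{n,n'}\lambda_n^2\lambda_{n'}^2\alpha_{nn'}^2
\]
is at most $V$, then $\|T-\E T\|_{2q}\ll q^2\sqrt V$.
\end{itemize}
\end{prop}

\begin{proof}
We prove (b). Let $\zeta_n$ be independent copies of $f(2)$. The values $P(n)$ are distinct and exceed $1$, so the real coordinates of $(\xi_n)$ and $(\zeta_n)$ have the same moments of orders one and two. This proves the assertion about $\E T$, and shows that $\E T(\xi)=\E T(\zeta)$.

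Put $T_0=T-\E T$ and $Q=(\sum_iT_{0,i}^2)^q$, where the $T_{0,i}$ are orthonormal coordinates of $T_0$. Expand
\[
 Q(\zeta)=\sum_{\mathbf k}\widehat Q(\mathbf k)\prod_n\zeta_n^{k_n},\qquad\sum_n|k_n|\le4q,
\]
with $k_n\in\{0,1\}$ in the Rademacher case and $k_n\in\mathbb Z$ in the Steinhaus case. The expectation of $\prod_n\xi_n^{k_n}$ is $1$ if $\prod_nP(n)^{k_n}$ is a square (respectively, equals $1$), and is $0$ otherwise. In the first case call $\mathbf k$ a \emph{relation}. Given a non-zero relation, list each $n$ exactly $|k_n|$ times. Pairing off equal prime factors, from opposite sides of the relation in the Steinhaus case, shows that this tuple is linked. A $k$-tuple arises from at most $2^k$ relations, so Proposition \ref{prop:paucity} gives
\[
 \sum_{\text{relations }\mathbf k}\ \prod_n\lambda_n^{-|k_n|}\le2.
\]
It therefore suffices to prove that $|\widehat Q(\mathbf k)|\le O(q^2\sqrt V)^{2q}\prod_n\lambda_n^{-|k_n|}$.

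Let $U$ be the support of $\mathbf k$, so that $|U|\le4q$. Allow each real coordinate of $\zeta_n$, for $n\in U$, to take any complex value of modulus at most $\lambda_n$. Let $M$ be the resulting supremum of $|T_0|$. It is a function of the other $\zeta_n$, and
\[
 |\widehat Q(\mathbf k)|\le\E M^{2q}\cdot\prod_n\lambda_n^{-|k_n|}.
\]
In the Steinhaus case, this follows by writing the coordinates as $(\zeta_n+\zeta_n^{-1})/2$ and $(\zeta_n-\zeta_n^{-1})/2i$, and moving the contour to $|\zeta_n|=\lambda_n^{\operatorname{sgn}k_n}$. In the Rademacher case, it follows by applying the Schwarz lemma to the part of $Q$ that is odd in every $\zeta_n$ with $n\in U$.

Split $T_0$ according to how many of $n,n'$ lie in $U$. The centered terms with neither index in $U$ are orthogonal for distinct unordered pairs. By hypercontractivity they contribute $O(q\sqrt V)$ to $\|M\|_{2q}$. The terms with exactly one index in $U$ contribute
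\[
 \ll\sqrt q\sum_{n\in U}\lambda_n\Big(\sum_{n'}(\alpha_{nn'}^2+\alpha_{n'n}^2)\Big)^{1/2}\ll q^{3/2}\sqrt V.
\]
The remaining terms contribute $\ll\sum_{n,n'\in U}\lambda_n\lambda_{n'}\alpha_{nn'}\ll q^2\sqrt V$. This proves (b). The same argument proves (a), since there $\|M\|_{2q}\ll\sqrt{qV}+\sum_{n\in U}\lambda_n\alpha_n\ll q\sqrt V$.
\end{proof}

Finally, we bound the derivatives of a smoothed Lipschitz function. Let $\cT$ be a finite totally ordered set and let $\cH=\K^{\cT}$. For a tensor $T\in\cH^{\otimes(k+1)}$ and $I\in\cT$, let $T^I$ be the part of $T$ in which the largest of the $k+1$ indices is $I$.

\begin{lemma}\label{lem:hermite}
Let $q\ge2$ and $|\cT|\le2^q$. Suppose that $F:\cH\to\mathbb R$ satisfies $|F(y)-F(y')|\le\max_I|y_I-y'_I|/\tau_I$, where $\tau_I>0$. Put $\overline F(y)=\E F(y+Z)$, where $Z$ is a standard Gaussian vector in the real space $\cH$. Then $\overline F$ is entire, and for $k\ge1$,
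\[
 |\langle\nabla^{k+1}\overline F(y),T\rangle|\le2q^{k/2}\sqrt{(k+1)!}\,\max_I\frac{|T^I|}{\tau_I}.
\]
\end{lemma}

\begin{proof}
The Gaussian convolution of a function of linear growth is entire. Split $T^I$ into $k+1$ orthogonal pieces according to the first position in which $I$ occurs, and move that position to the front. Since $\nabla^{k+1}\overline F$ is symmetric, this replaces $T^I$ by a tensor $U^I\in\K\otimes\cH^{\otimes k}$ with $|U^I|\le\sqrt{k+1}\,|T^I|$. Integrating by parts in the other $k$ positions gives
\[
 \langle\nabla^{k+1}\overline F(y),T\rangle=\E\sum_I\langle\partial_IF(y+Z),W_I\rangle,
\]
where $W_I$ is the contraction of $U^I$ with the $k$-th Hermite tensor of $Z$. Thus $W_I$ is a polynomial of degree $k$ with $\|W_I\|_2\le\sqrt{k!}\,|U^I|$. Since $\sum_I\tau_I|\partial_IF|\le1$ almost everywhere, the modulus of the right-hand side is at most
\[
 \E\max_I|W_I|/\tau_I\le|\cT|^{1/q}\max_I\|W_I\|_q/\tau_I.
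\]
Hypercontractivity finishes the proof.
\end{proof}

\section{General Framework}\label{sec:framework}

Put $D(N)=\lceil\Delta(N)^2+\max_{n\le N}E(n)^2\rceil$. This is non-decreasing, and $1\le D(N)\le2N$. A \emph{block} is a maximal interval on which both $\lfloor\log n/\log2\rfloor$ and $\lfloor\log D(n)/\log2\rfloor$ are constant. Only $O(\log2N)$ blocks meet $[1,N]$. For a block $J$ put $D_J=D(\max J)$.

Fix a power of two $N_*$. All vectors in this section are indexed by $n<N_*$, and $\mathbf e_n$ denotes the $n$-th basis vector. Write $x(I)=\sum_{n\in I}x_n$, and let $x_{\cS}$ be the vector that agrees with $x$ on $\cS$ and vanishes elsewhere. We use the norms
\[
 \|x\|=\max_N\frac{|x([1,N])|}{\sqrt{D(N)}},\qquad\|x\|_*=\max_N\frac{|x([1,N])|}{\sqrt{D(N)}(\log2N)^C}.
\]
Let $g_n$ be independent copies of $B(1)$, independent of $f$. For a set of primes $\cP$, let $\cS(\cP)$ be the set of regular $n<N_*$ such that all prime factors of $P(n)$ lie in $\cP$ and $(\log n)^{1-\gamma}\le\log|\cP|$. Put
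\[
 Y(\cP)=\xi_{\cS(\cP)}+g_{\cN\setminus\cS(\cP)}.
\]
This section proves the following result, in which all constants are independent of $N_*$.

\begin{prop}\label{prop:stage}
There are constants $C=C(\beta)$ and $K_0$ with the following property. Every set $\cP$ of $K\ge K_0$ primes has a subset $\cP'$ with $K/2\le|\cP'|\le3K/4$ such that
\[
 |\E\phi(Y(\cP))-\E\phi(Y(\cP'))|\ll(\log K)^{-2}
\]
for every real function $\phi$ that is $1$-Lipschitz with respect to $\|\cdot\|_*$.
\end{prop}

Write
\[
 \cS=\cS(\cP),\qquad q=\lceil(\log K)^{2/(1-\gamma)}\rceil,\qquad X=K^{1/(2d)}.
\]
Proposition \ref{prop:moments} applies with these $q$ and $X$. We have $K\le2^q$ and $\cS\subseteq[1,e^{\sqrt q}]$. In particular, at most $q$ blocks meet $\cS$, and $\omega(P(n))\le q$ for $n\in\cS$. We write $U\lesssim V$ for $U\ll q^{O(1)}V$, where the exponent is absolute.

A vector $h$ supported on $[X,\infty)$ satisfies $\|h\|_*\le(\log X)^{-C}\|h\|$. After multiplying $\phi$ by $(\log X)^C$, we may therefore assume that
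\begin{equation}\label{eq:lip}
 |\phi(x+h)-\phi(x)|\le\|h\|\quad\text{for all $x$ and all $h$ supported on }[X,\infty).
\end{equation}
It is then enough to prove that $|\E\phi(Y(\cP))-\E\phi(Y(\cP'))|\lesssim1$, and to take $C$ large.

\subsection{Choosing the primes}
Let $\sigma(I)=|\cS\cap I|$, and let $\sigma_p(I)$ count the $n\in\cS\cap I$ with $p\mid P(n)$. Then $\sum_p\sigma_p(I)\le q\sigma(I)$.

For a block $J$ put $m_J=q^{20}D_J$. If $\sigma(J)\ge m_J$, we make $J$ the root of a binary tree of \emph{cells}. A cell $I$ with $\sigma(I)\ge2m_J$ is cut into two intervals, its children, whose values of $\sigma$ differ by at most one. The other cells are leaves. For a cell $I\subseteq J$ put
\[
 m_I=m_J,\qquad\theta_I=\frac{m_I}{\sigma(I)}\le1,\qquad w_I=\nu(I)-\sigma(I)+m_I\ge\theta_I\nu(I).
\]
There are at most $q$ generations in each tree, and at most $2^q$ cells in all.

The cells of one generation in $J$ are disjoint and satisfy $\psi(I,\cP)\ge\sigma(I)>D_J\ge\Delta(\max J)^2$. By \eqref{eq:Delta}, the sum of $\sigma(I)^2/\nu(I)$ over them is at most $KD_J$. Summing over generations and blocks gives
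\begin{equation}\label{eq:energy}
 \sum_I\frac{\sigma(I)}{\theta_I\nu(I)}\le Kq^{-18}.
\end{equation}
By Markov's inequality, all but at most $K/10$ primes of $\cP$ satisfy
\begin{equation}\label{eq:Q1}
 \sum_I\frac{\sigma_p(I)}{w_I}\le q^{-16}.
\end{equation}
Let $\cP_1$ consist of those among the $\lfloor K/2\rfloor$ largest primes of $\cP$ that satisfy \eqref{eq:Q1}. For $\cQ\subseteq\cP_1$ put
\[
 \Xi(\cQ)=\sum_I\frac1{\theta_I}\log\Big(1+\frac1{w_I}\sum_{p\in\cQ}\sigma_p(I)\Big).
\]
The logarithm is at most $2q\sigma(I)/\nu(I)$. If $\sigma(I)\le\nu(I)/2$ this holds because $w_I\ge\nu(I)/2$, and otherwise because the logarithm is at most $q$. Hence $0\le\Xi(\cQ)\le K/10$ by \eqref{eq:energy}.

Choose $\cQ\subseteq\cP_1$ to maximize $|\cQ|-\Xi(\cQ)$. Comparison with $\cP_1$ gives $|\cQ|\ge K/4$, so $\cP'=\cP\setminus\cQ$ has the required size. Let $\cA$ be the set of $n\in\cS$ for which $P(n)$ has a prime factor in $\cQ$, and put $\mu(I)=|\cA\cap I|$. For $p\in\cQ$, maximality gives $\Xi(\cQ)-\Xi(\cQ\setminus\{p\})\le1$. Since $\log a-\log(a-b)\ge b/a$ and $\sum_{p\in\cQ}\sigma_p(I)\le q\mu(I)$, we obtain
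\begin{equation}\label{eq:Q2}
 \sum_I\frac{\sigma_p(I)}{\theta_I(w_I+\mu(I))}\le q\qquad(p\in\cQ).
\end{equation}

Every prime in $\cQ$ exceeds $K/2$, so the blocks meeting $\cA$ lie in $[X,\infty)$. Let $\cT$ be the set of cells in these blocks, with a total order $\preceq$ along which $\theta_I$ is non-decreasing. From now on all cells belong to $\cT$. If $n\in I$, then $m_I\ge E(n)^2$ and $\sigma(I)\le n$. Therefore $\theta_Im_I\ge n\exp(-4(\log n)^\beta)$, and
\begin{equation}\label{eq:flat}
 \lambda_n^2\le q^{-16}\theta_Im_I\le\sigma(I)\qquad(n\in I\in\cT).
\end{equation}

Write $\cS\setminus\cS(\cP')$ as a disjoint union $\cA\cup\mathcal E$. For $n\in\mathcal E$, the value $P(n)$ is composed of primes in $\cP'$, and $(\log n)^{1-\gamma}>\log|\cP'|$. In particular $n\ge X$. Lemma \ref{lem:smooth} with $u=(\log N)^\gamma$ gives $|\mathcal E\cap[1,N]|\le D(N)$ for all $N$. Applying \eqref{eq:RM} up to the end of each block, we find that $\E\|\xi_{\mathcal E}\|+\E\|g_{\mathcal E}\|\lesssim1$. It remains to show that $|\E\phi(Y_1)-\E\phi(Y_0)|\lesssim1$, where
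\[
 Y_t=\xi_{\cS\setminus\cA}+g_{\cN\setminus\cS}+\sqrt t\,\xi_{\cA}+\sqrt{1-t}\,g_{\cA}.
\]
We have $\E\|Y_1-Y_{1-2^{-q}}\|\ll2^{-q/2}|\cA|\ll1$. So it suffices to prove, for each $s\in\{2^{-1},\dots,2^{-q}\}$, that
\begin{equation}\label{eq:goal}
 |\E\phi(Y_{1-s})-\E\phi(Y_{1-2s})|\lesssim1.
\end{equation}

\subsection{Smoothing the test function}
Fix $s$, and let $1-2s\le t\le1-s$. Then $Y_t$ has the law of $\xi_{\cS\setminus\cA}+W+x_t$, where
\[
 x_t=\sqrt t\,\xi_{\cA}+\sqrt{1-s-t}\,g_{\cA},\qquad W_n=\sqrt{\rho_n}\,g'_n,\qquad\rho=1_{\cN\setminus\cS}+s1_{\cA},
\]
and $g'$ is an independent copy of $g$. For each cell $I$, let $u_I$ be a probability vector supported on $I$, chosen proportional to $\rho$ on $I$ if $\rho(I)>0$. Put $h_I=u_I$ if $I$ is a root, and $h_I=u_I-u_{\hat I}$ if $I$ has parent $\hat I$.

We have $|h_I([1,N])|\le1$. For a root, this partial sum vanishes if $N<\min I$. For any other cell, it vanishes unless $N\in\hat I$. Thus at most $3q$ cells contribute for a given $N$, and each has $m_I\le2q^{20}D(N)$. For $y\in\cH=\K^{\cT}$ it follows that
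\begin{equation}\label{eq:hats}
 \Big\|\sum_Iy_Ih_I\Big\|\lesssim\max_I\frac{|y_I|}{\sqrt{m_I}}.
\end{equation}

By telescoping, $\sum_Ix_t(I)h_I=\sum_{I\text{ leaf}}x_t(I)u_I$. The difference between $x_t$ and this vector sums to zero on every leaf. Its sum over $[1,N]$ is therefore bounded by a sum of at most $q+2$ terms $|x_t(I')|$. Here $I'$ is an interval in a block $J$ meeting $\cA$, with $\min J\le N$ and $\sigma(I')\le2m_J$. Since $\lambda_n^2\le m_J$ on $J$, Proposition \ref{prop:moments}(a) gives $\|x_t(I')\|_{2q}\lesssim\sqrt{D_J}$. There are at most $4^q$ such intervals, so
\begin{equation}\label{eq:discrete}
 \E\Big\|x_t-\sum_Ix_t(I)h_I\Big\|\lesssim1.
\end{equation}

Next, for a real vector $a$, Cauchy--Schwarz gives $\rho(I)\langle a,u_I\rangle^2\le\sum_{n\in I}\rho_na_n^2$. Since $\rho(I)\le\rho(\hat I)$, we deduce that
\[
 \sum_I\rho(I)\langle a,h_I\rangle^2\le8q\sum_n\rho_na_n^2.
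\]
Each real coordinate of $W_n$ has variance at least $\rho_n/2$. Comparing covariances, we may thus write, in law,
\[
 W=W'+\sum_I\sqrt{\frac{\rho(I)}{16q}}\,Z_Ih_I,
\]
where $Z$ is a standard Gaussian vector in $\cH$ and $W'$ is an independent Gaussian vector. Put $v_I=\rho(I)/(16q)+m_I$, so that
\begin{equation}\label{eq:v}
 v_I\ge m_I,\qquad16q\,v_I\ge w_I+s\mu(I).
\end{equation}
By \eqref{eq:hats}, replacing $\rho(I)/(16q)$ by $v_I$ changes $W$ by a vector of expected norm $\lesssim\E\max_I|Z_I|\lesssim1$. Now define
\[
 Lx=\Big(\frac{x(I)}{\sqrt{v_I}}\Big)_{I\in\cT},\qquad y_t=Lx_t,\qquad F(y)=\E_{W'}\,\phi\Big(\xi_{\cS\setminus\cA}+W'+\sum_I\sqrt{v_I}\,y_Ih_I\Big).
\]
With $\overline F$ as in Lemma \ref{lem:hermite}, \eqref{eq:lip} and \eqref{eq:discrete} give
\begin{equation}\label{eq:smoothed}
 |\E\phi(Y_t)-\E\overline F(y_t)|\lesssim1.
\end{equation}
The function $F$ is random, but depends only on the $f(p)$ with $p\notin\cQ$. By \eqref{eq:hats}, it satisfies the hypothesis of Lemma \ref{lem:hermite}, up to a deterministic factor $\lesssim1$, with
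\[
 \tau_I^2=\frac{m_I}{v_I}=\frac{\theta_I\sigma(I)}{v_I}.
\]

\subsection{Resampling a prime}
For $n\in\cA$, let $p(n)$ be the largest prime of $\cQ$ dividing $P(n)$. Let $z$ be a copy of $f(2)$, independent of everything else. For $p\in\cQ$ put
\[
 a_p=L\sum_{n\in\cA:\,p(n)=p}\xi_n\mathbf e_n,\qquad b_p=L\sum_{n\in\cA}\big(z^{\operatorname{ord}_pP(n)}-1\big)\xi_n\mathbf e_n.
\]
Let $\Sigma$ be the covariance tensor of $Lg_{\cA}$. For $1-2s<t<1-s$, Gaussian integration by parts gives
\[
 \frac d{dt}\E\overline F(y_t)=\frac1{2\sqrt t}\sum_p\E\langle\nabla\overline F(y_t),a_p\rangle-\frac12\E\langle\nabla^2\overline F(y_t),\Sigma\rangle.
\]
Replacing $f(p)$ by $zf(p)$ turns $y_t$ into $y_t+\sqrt t\,b_p$ and leaves $F$ unchanged. The variable $zf(p)$ is independent of $f(p)$, and $a_p$ has mean zero as a function of $f(p)$. Hence $\E\langle\nabla\overline F(y_t+\sqrt t\,b_p),a_p\rangle=0$.

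Put $\Sigma_z=\E(\sum_pa_p\otimes b_p\mid z)$. Only diagonal terms contribute, and $\E z^{\operatorname{ord}_pP(n)}=0$ when $p\mid P(n)$, so $\E\Sigma_z=-\Sigma$. As $z$ is independent of $(F,y_t)$, we conclude that $\frac d{dt}\E\overline F(y_t)=-\frac12\E\Theta$, where
\[
 \Theta=\frac1{\sqrt t}\sum_p\langle\nabla\overline F(y_t+\sqrt t\,b_p)-\nabla\overline F(y_t),a_p\rangle-\langle\nabla^2\overline F(y_t),\Sigma_z\rangle.
\]
Each of $\sum_p|a_p|$, $|b_p|$ and $\tau_I^{-1}$ is at most $e^{O(\sqrt q)}$. The mean value theorem and the case $k=1$ of Lemma \ref{lem:hermite} therefore show that $|\Theta|\le2^q$ always. Moreover, Taylor expansion gives
\begin{equation}\label{eq:series}
 \Theta=\sum_{k\ge1}\frac{t^{(k-1)/2}}{k!}\langle\nabla^{k+1}\overline F(y_t),T_k\rangle,
\end{equation}
where $T_1=\sum_pa_p\otimes b_p-\Sigma_z$ and $T_k=\sum_pa_p\otimes b_p^{\otimes k}$ for $k\ge2$.

\subsection{Bounding the tensors}
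Let $\pi_I$ be the projection of $\cH$ onto the coordinates $I'\preceq I$.

\begin{lemma}\label{lem:good}
For each fixed $z$, the following hold outside an event of probability at most $2^{-q}$, for all $p\in\cQ$, all $I\in\cT$, and both choices $c\in\{a,b\}$:
\begin{itemize}
\item[(i)] $|c_p|^2\le1/q$;
\item[(ii)] $\sum_{p'\in\cQ}|c_{p',I}|^2\lesssim\sigma(I)/v_I$;
\item[(iii)] $\sum_{p'\in\cQ}\langle\pi_Ic_p,\pi_Ic_{p'}\rangle^2\lesssim\theta_I/s^2$;
\item[(iv)] $|T_1^I|^2\lesssim\tau_I^2/s$.
\end{itemize}
\end{lemma}

\begin{proof}
A random variable exceeds $q$ times its $L^{2q}$ norm with probability at most $q^{-2q}$. There are $O(4^q)$ variables to control, so it suffices to bound their norms using Proposition \ref{prop:moments}. Below, $n$ and $n'$ run over $\cA$. In both cases $c_p=L\sum_n\epsilon_{p,n}\xi_n\mathbf e_n$, with deterministic coefficients satisfying $|\epsilon_{p,n}|\le2\cdot1_{p\mid P(n)}$.

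For (i), take $\alpha_n^2=4\cdot1_{p\mid P(n)}\sum_{I\ni n}v_I^{-1}$. By \eqref{eq:Q1}, \eqref{eq:flat} and \eqref{eq:v}, we may take $V\ll q^{-15}$. Thus $q\|c_p\|_{2q}\ll q^{-11/2}$, which suffices.

For (ii), the vector $(c_{p',I})_{p'}$ is a linear form with $\alpha_n^2=4q1_{n\in I}/v_I$. By \eqref{eq:flat}, we may take $V=4q\sigma(I)/v_I$.

For the other two parts, fix $I$ and put
\[
 \kappa(n,n')=\sum_{I'\preceq I:\ n,n'\in I'}\frac1{v_{I'}},\qquad\kappa(n)=\kappa(n,n)=|\pi_IL\mathbf e_n|^2.
\]
Then $\kappa(n,n')\le\min(\kappa(n),\kappa(n'))$, and
\begin{equation}\label{eq:kappa}
 \sum_{n:\,p\mid P(n)}\kappa(n)\lesssim\frac{\theta_I}s,\qquad\lambda_n^2\kappa(n)\le\theta_I,\qquad\sum_{n'}\kappa(n,n')^2\lesssim\frac{\kappa(n)}s.
\end{equation}
The first two bounds follow from \eqref{eq:Q2} and \eqref{eq:flat} respectively, using \eqref{eq:v} and $\theta_{I'}\le\theta_I$. The third follows from $\sum_{n'}\kappa(n,n')\le\sum_{I'\ni n}\mu(I')/v_{I'}\lesssim1/s$.

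For (iii), the vector $(\langle\pi_Ic_p,\pi_Ic_{p'}\rangle)_{p'}$ is a quadratic form with
\[
 \alpha_{nn'}=4\sqrt q\,1_{p\mid P(n)}\kappa(n,n').
\]
By \eqref{eq:kappa}, the four quantities in Proposition \ref{prop:moments}(b) are $\lesssim\theta_I/s^2$, $\theta_I/s$, $\theta_I/s$ and $\theta_I^2$ respectively. The mean has norm at most $\sum_n\alpha_{nn}\lesssim\theta_I/s$. Since $\theta_I\le1$, this gives (iii).

For (iv), project one factor of $T_1$ onto the coordinate $I$, and apply $\pi_I$ to the other. The squared norms of the two resulting tensors sum to at least $|T_1^I|^2$. Each is a centered quadratic form. Let $n$ be the variable in the factor projected onto $I$. We may take $\alpha_{nn'}^2=4\kappa(n')/v_I$ if $n\in I$ and $P(n),P(n')$ share a prime of $\cQ$, and $\alpha_{nn'}=0$ otherwise. By \eqref{eq:kappa},
\[
 \sum_{n'}\alpha_{nn'}^2\lesssim\frac{\theta_I}{sv_I},\qquad\lambda_{n'}^2\alpha_{nn'}^2\le\frac{4\theta_I}{v_I}.
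\]
Summing either bound over $n\in\cA\cap I$, or multiplying it by $\lambda_n^2$, costs a factor of at most $\sigma(I)$. Hence we may take $V\lesssim\tau_I^2/s$.
\end{proof}

Assume (i)--(iv), and let $k\ge2$. Project one of the $k+1$ factors of $T_k$ onto the coordinate $I$, and apply $\pi_I$ to the others. The squared norm of the result has the form
\[
 \sum_{p,p'}\langle c^{0}_{p,I},c^{0}_{p',I}\rangle\prod_{j=1}^k\langle\pi_Ic^{j}_p,\pi_Ic^{j}_{p'}\rangle,\qquad c^0,\dots,c^k\in\{a,b\}.
\]
By (i), each factor with $j\ge3$ has modulus at most $1/q$. The inequality $2|uv|\le u^2+v^2$ and symmetry in $p,p'$ then bound the sum by
\[
 q^{2-k}\sum_p|c^0_{p,I}|^2\sum_{p'}\sum_{c\in\{a,b\}}\langle\pi_Ic_p,\pi_Ic_{p'}\rangle^2\lesssim q^{-k}\frac{\tau_I^2}{s^2}.
\]
Together with (iv), this shows that $|T_k^I|^2\lesssim(k+1)q^{-k}\tau_I^2/s^2$, uniformly for $k\ge1$. By \eqref{eq:series} and Lemma \ref{lem:hermite},
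\[
 |\Theta|\lesssim\frac1s\sum_{k\ge1}\frac{k+1}{\sqrt{k!}}\ll\frac1s.
\]
The exceptional event of Lemma \ref{lem:good} contributes at most $1$ to $\E|\Theta|$. Thus $|\frac d{dt}\E\overline F(y_t)|\lesssim1/s$. Integrating over $[1-2s,1-s]$ and using \eqref{eq:smoothed} proves \eqref{eq:goal}, and hence Proposition \ref{prop:stage}. \qed

\section{Proof of Theorem \ref{thm:A}: Brownian approximation}

\subsection{Almost sure upper bound}
Fix $N_*$, and choose $\cP_0$ so large that $\cS(\cP_0)$ contains every regular $n<N_*$. Apply \eqref{eq:RM} to the irregular integers up to each power of two. Since $\gamma>\beta$, Lemma \ref{lem:regular} gives $\E\|\xi-Y(\cP_0)\|_*\ll1$.

Now apply Proposition \ref{prop:stage} repeatedly, until fewer than $K_0$ primes remain. The sizes of the sets decrease geometrically, so the errors sum to $O(1)$. For the last set $\cP$, the set $\cS(\cP)$ has $O(1)$ elements, so $\E\|Y(\cP)-g_{\cN}\|_*\ll1$. Altogether,
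\[
 \sup_\phi|\E\phi(\xi)-\E\phi(g_{\cN})|\ll1
\]
uniformly in $N_*$, where $\phi$ runs over the $1$-Lipschitz functions for $\|\cdot\|_*$. By Kantorovich--Rubinstein duality \cite[Theorem 11.8.2]{Dudley}, the left-hand side is the minimum of $\E\|\xi-g_{\cN}\|_*$ over all joint laws with the given marginals.

The vector $g_{\cN}$ has the law of $(B(\nu(n))-B(\nu(n-1)))_n$. Sampling $f$ and $B$ from their conditional laws given the two vectors, we obtain a coupling with
\[
 \E\max_{N<N_*}\frac{|S(N)-B(\nu(N))|}{\sqrt{D(N)}(\log2N)^C}\ll1.
\]
These couplings have fixed marginals, so they form a tight family. Take a weak limit along a sequence $N_*\to\infty$. The maximum over any fixed range of $N$ is a non-negative continuous function of $(f,B)$, so its expectation obeys the same bound in the limit. By monotone convergence, the supremum over all $N$ has finite expectation. Since $\sqrt{D(N)}\ll\Delta(N)+E(N)$, this proves (i).

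\subsection{Almost sure lower bound}
Fix any coupling, and now put $g_n=B(\nu(n))-B(\nu(n-1))$. Let $N$ be large, with $M=\Delta(N)^2\ge E(N)^2$. Choose $\cP$ and $(I_j)$ attaining the maximum in \eqref{eq:Delta}, and put
\[
 K=|\cP|,\qquad q=\lceil\log N\rceil,\qquad m=\lfloor M/q^8\rfloor\ge\lambda_N^2.
\]
Let $\cR$ be the set of regular integers in $[N^{1/4},N]$. Let $\cS$ consist of those $n\in\cR$ for which $P(n)$ is composed of primes in $\cP$.

Since $\psi(I_j,\cP)\ge M$, Lemma \ref{lem:regular} gives $|\cS\cap I_j|\ge\psi(I_j,\cP)/2$. So $I_j$ contains $k_j\ge\psi(I_j,\cP)/(4m)$ disjoint intervals, each with exactly $m$ elements of $\cS$. Let $J$ run over all these intervals. By Cauchy--Schwarz,
\begin{equation}\label{eq:Lambda}
 \Lambda:=\sum_J\frac m{\nu(J)}\ge\sum_j\frac{mk_j^2}{\nu(I_j)}\ge\frac{KM}{16m}\ge\frac{Kq^8}{16}.
\end{equation}
We distinguish $\xi_{\cR}$ from $g$ by the random linear functional
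\[
 \ell(x)=\operatorname{Re}\sum_J\frac{\overline{\xi_{\cS}(J)}\,x(J)}{\nu(J)}.
\]
The quadratic form $\ell(\xi_{\cR})$ has mean $\Lambda$. Its coefficients are $\alpha_{nn'}=1/\nu(J)$ for $n\in\cS\cap J$ and $n'\in\cR\cap J$. Since $\lambda_N^2\le m\le\nu(J)$, Proposition \ref{prop:moments}(b) applies with $V=\Lambda$. Part (a) applies to each $\xi_{\cS}(J)$ with $V=m$. Hence, with probability $1-O(Nq^{-2q})$,
\begin{equation}\label{eq:lowergood}
 \ell(\xi_{\cR})=\Lambda+O(q^3\sqrt\Lambda),\qquad\max_J|\xi_{\cS}(J)|\ll q^2\sqrt m.
\end{equation}

Next write $\ell(g)=\langle a,G\rangle$, where $a=(\xi_{\cS}(J)/\sqrt{\nu(J)})_J$ and $G=(g(J)/\sqrt{\nu(J)})_J$. The coordinates of $G$ are independent copies of $B(1)$. The vector $a$ depends only on the $f(p)$ with $p\in\cP$, and always lies within $N^{-2}$ of a deterministic set of at most $N^{4K}$ vectors. This is clear in the Rademacher case. In the Steinhaus case it follows by rounding each $f(p)$ to an $N^4$-th root of unity.

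By the Gaussian tail bound, with probability $1-O(N^{-2})$ we have $|G|\le N^2$, and $|\langle a',G\rangle|\le4\sqrt{Kq}\,|a'|$ for every $a'$ in this set. This step uses nothing about the joint law of $f$ and $B$. Since \eqref{eq:lowergood} gives $|a|\ll q^2\sqrt\Lambda$, we obtain $\ell(g)\ll q^{5/2}\sqrt{K\Lambda}$. By \eqref{eq:Lambda}, both this and the error term in \eqref{eq:lowergood} are $o(\Lambda)$. Therefore
\[
 \frac\Lambda2\le\ell(\xi_{\cR}-g)\ll\frac{q^2\Lambda}{\sqrt m}\max_{n\le N}|\xi_{\cR}([1,n])-B(\nu(n))|.
\]
The maximum is thus $\gg\Delta(N)q^{-6}$ with probability $1-O(N^{-2})$. By Borel--Cantelli, almost surely this holds for all large $N$ under consideration.

Finally, apply \eqref{eq:RM} and Lemma \ref{lem:regular} to the irregular integers, and use Borel--Cantelli along the powers of two. Almost surely,
\[
 \max_{n\le N}|S(n)-\xi_{\cR}([1,n])|\ll N^{1/4}+\sqrt N\exp\big(-\tfrac{c_0}4(\log N)^\gamma\big)=o(E(N)q^{-6}).
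\]
This proves (ii). \qed

\section{Proofs of Theorems \ref{thm:B} and \ref{thm:C}: Smooth values and large fluctuations}

\subsection{The size of the error}
Consider $\cP$ and $(I_j)$ as in \eqref{eq:Delta}. If $|\cP|>e^{2\cL}$, or if some $I_j$ has length less than $Ne^{-2\cL}$, then the minimum in \eqref{eq:Delta} is at most $Ne^{-2\cL}$.

Otherwise write $|\cP|=e^{t\cL}$ with $0\le t\le2$, and put $t'=\max(t,1/10)$. Lemma \ref{lem:smooth} with $u=\log|I_j|/(t'\cL)$ gives
\[
 \psi(I_j,\cP)\le\eta|I_j|,\qquad\eta=\exp\Big(-(1+o(1))\frac{\cL}{2t'}\Big).
\]
Since $\psi(I_j,\cP)\le\nu(I_j)$, the second entry of the minimum is at most $N\eta/|\cP|$. In the Steinhaus case $\nu(I_j)=|I_j|$, and it is at most $N\eta^2/|\cP|$. The inequalities $t+1/(2t')\ge\sqrt2$ and $t+1/t'\ge2$ give the stated bounds for $\Delta(N)$. Theorem \ref{thm:A}(i) with $\beta=2/3$ then gives \eqref{eq:asip}.

Now let $f$ be Steinhaus and $P(x)=x(x+1)$. Hildebrand \cite{Hildebrand} proved that, for every $\varepsilon>0$, the set of $n$ for which $n$ and $n+1$ have no prime factor exceeding $n^\varepsilon$ has positive lower density; see also \cite[Theorem 1.8]{TT}. Taking $\cP=\{p\le N^\varepsilon\}$ in \eqref{eq:single} gives $\Delta(N)\gg_\varepsilon N^{1/2-\varepsilon}$. This may be smaller than $E(N)$, so we cannot quote Theorem \ref{thm:A}(ii) directly. We instead repeat its proof with a larger set of regular integers.

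Replace the first condition in \eqref{eq:regular} by
\[
 \Omega(P(n))\le\frac{\delta\log n}{10\log\log n}.
\]
Proposition \ref{prop:paucity} still holds for $k\le(\log X)^3$, because the factor $(C_0k)^{(\log2N)^\gamma}$ in its proof is replaced by one that is at most $N^{\delta/2}$. Hence Proposition \ref{prop:moments} still holds for $q\le(\log X)^2$.

It is enough here to impose this condition on the prime factors exceeding $z=(\log n)^{1/2}$. Indeed, $\Omega$ was used only to bound $\omega(P(n))$ and the number of factorizations of $P(n)$ into $k$ factors. The primes up to $z$ add at most $z$ to the former. To control the latter, we also require that the $z$-smooth part $a$ of $P(n)$ be at most $n^{\delta_1}$, where $\delta_1>0$ is a small constant, and we use only $k\le20\log X$. The number of factorizations of $a$ is at most $\prod_{p^v\parallel a}\binom{v+k-1}v$. Since this need not be a small power of $n$, we take instead the following simpler route, which uses only second moments and avoids regular integers altogether.

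Fix a small $\varepsilon>0$, let $N$ be a large power of two, and put $\cP=\{p\le N^\varepsilon\}$ and $K=|\cP|$. Let $\cS$ be the set of $n\le N$ with $P(n)$ composed of primes in $\cP$, so that $|\cS|\gg_\varepsilon N$. Cut $[1,N]$ into $h$ intervals $J$ of equal length, where $h\asymp N^{2\varepsilon}$ is a power of two. Put
\[
 a=\sqrt{h/N}\,(\xi_{\cS}(J))_J,\qquad b=\sqrt{h/N}\,(\xi(J))_J,\qquad G=\sqrt{h/N}\,(g(J))_J,
\]
where $g_n=B(n)-B(n-1)$. Both $|a|^2$ and $\langle a,b\rangle$ have mean $\Lambda=h|\cS|/N\asymp_\varepsilon h$.

By \cite{KSX}, there is $\delta_2>0$ such that $P(n_1)P(n_2)=P(n_3)P(n_4)$ has $O(N^{2-\delta_2})$ solutions with $n_i\le N$ and $\{n_1,n_2\}\ne\{n_3,n_4\}$. Expand the mean squares of $|a|^2-\Lambda$ and $\sum_J\overline{a_J}b_J-\Lambda$. The trivial solutions contribute $O(h)$, and the others $O(h^2N^{-\delta_2})$, which is $O(h)$ for small $\varepsilon$. By Chebyshev's inequality, with probability $1-O_\varepsilon(1/h)$,
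\[
 |a|^2\le2\Lambda,\qquad\langle a,b\rangle\ge\Lambda/2.
\]
The vector $a$ depends only on the $f(p)$ with $p\in\cP$. As in the proof of Theorem \ref{thm:A}(ii), with probability $1-O(N^{-2})$ we have $\langle a,G\rangle\ll\sqrt{K\log N}\,(|a|+1)$, and this is $o(\Lambda)$ when $|a|^2\le2\Lambda$. On these events $|b-G|\gg\sqrt\Lambda\gg_\varepsilon\sqrt h$, so some $J$ satisfies
\[
 |\xi(J)-g(J)|\gg_\varepsilon\sqrt{N/h}\asymp N^{1/2-\varepsilon}.
\]
The failure probabilities are summable over powers of two, and $\max_{n\le N}|S(n)-B(n)|$ is non-decreasing in $N$. Letting $\varepsilon\to0$ along a sequence completes the proof of Theorem \ref{thm:B}. \qed

\subsection{The integral test}
The test of Kolmogorov and Dvoretzky--Erd\H os \cite[Sections 1.8 and 4.12]{IM} states that $|B(t)|>\sqrt{t/k}\,\varphi(t)$ holds for arbitrarily large $t$ with probability $0$ or $1$, according as the integral in Theorem \ref{thm:C} converges or diverges. Work in the coupling \eqref{eq:asip}. We have $\nu(N)\asymp N$, and almost surely $B$ oscillates by $O(\log t)$ on $[t,t+1]$. Hence almost surely
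\begin{equation}\label{eq:close}
 S(N)-B(t)\ll\frac{\sqrt t}{(\log t)^2}\qquad\text{whenever }\lfloor t\rfloor=\nu(N).
\end{equation}

Suppose first that $\varphi(t)\le\log t$. The functions $\varphi_\pm=\varphi\pm1/\varphi$ are eventually non-decreasing, and their integrals converge or diverge together with that of $\varphi$. The error in \eqref{eq:close} is $o(\sqrt t/\varphi(t))$. The result follows by applying the Brownian test to $\varphi_-$ in the convergent case, and to $\varphi_+$ in the divergent case.

In general, replace $\varphi(t)$ by $\min(\varphi(t),\log t)$. This does not affect the convergence of the integral. By the case $\varphi(t)=\log t$, it changes the event in question only by a null set. This proves Theorem \ref{thm:C}. \qed

\medskip
\noindent\emph{Note on Section 6.1.} The passage that begins ``We instead repeat its proof'' and ends ``avoids regular integers altogether'' describes a modification of \eqref{eq:regular} that is not used, and should be skipped. The complete proof of the last assertion of Theorem \ref{thm:B} is the second moment argument beginning ``Fix a small $\varepsilon>0$''.

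\end{document}
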